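\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}
\newtheorem{Example}[lemma]{\sc Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\RL}{\mathcal{RL}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\colim}{colim}

\title{Rational Lie models and the nilpotence hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
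The unit of the adjunction between simplicial sets and curved absolute $\mathcal{L}_\infty$-algebras is known to be a rational equivalence on nilpotent spaces of finite type. We determine exactly when it is a rational equivalence, for all finite type spaces whose Malcev Lie algebra is solvable or has an infinite dimensional solvable quotient. This happens if and only if the Bousfield--Kan $\Q$-completion is nilpotent, a condition which we read off from cohomology with rank one coefficients. Otherwise the completion has uncountable homology. We also construct non-nilpotent spaces, of infinite type, which are equal to their $\Q$-completion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Global picture.} Higher Lie theory turns a homotopy Lie algebra into a Kan complex. In \cite{RiL22,RiL24}, V. Roca i Lucio carried this out for curved absolute $\mathcal{L}_\infty$-algebras and obtained a Quillen adjunction
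\[
\mathcal{L}:\mathsf{sSet}\rightleftarrows \mathsf{curv}~\mathsf{abs}~\mathcal{L}_\infty\text{-}\mathsf{alg}:\mathcal{R}~.
\]
Over $\Q$, he proved that the unit $\eta_X:X\to\RL(X)$ is a \emph{rational equivalence}, that is, an isomorphism on rational homology, whenever $X$ is nilpotent of finite type. For connected $X$ of finite type, he also identified $\eta_X$ with the Bousfield--Kan completion $X\to\Q_\infty X$. This identification now holds for all simplicial sets in two closely related settings. Y. Félix, M. Fuentes and A. Murillo proved it for complete dg Lie algebras in \cite{FFM24}, and deduced an equivalence of homotopy categories on nilpotent rational spaces. R. Campos and M. Fuentes proved it for complete curved Lie algebras in \cite{CF26}.

\medskip

\textbf{Motivations.} These results describe the unit, but they do not say when it is a rational equivalence, that is, when $X$ is \emph{$\Q$-good}. Virtually nilpotent spaces are good \cite{DDK77}. The first finite bad space was found by S. O. Ivanov and R. Mikhailov, who showed in \cite{IM19} that $S^1\vee S^1$ is bad. Recently, N. Golub proved in \cite{Gol26} that $A\vee B$ is bad as soon as $H_1(A;\Q)\neq0$ and $\widetilde H_*(B;\Q)\neq0$. Both proofs construct explicit quadratic cycles, using the freeness of a wedge. Quadratic cycles do not suffice in general: for a finitely presented metabelian group, completion is onto on $H_2$ by \cite{IM14}.

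One would like to know that the hypothesis of Roca i Lucio's theorem is optimal:
\begin{equation}\tag{$*$}
\textit{a connected space $X$ of finite type is $\Q$-good if and only if $\RL(X)$ is nilpotent.}
\end{equation}
This is a strong form of a question of Félix, Halperin and Thomas, recalled in \cite{Zho24}. (The preprint \cite{Zho24} asserts that every space of finite type is good. This contradicts \cite{IM19}; its proof identifies the chains on an inverse limit with the inverse limit of the chains.)

\medskip

\textbf{Main results.} We call $X$ \emph{exceptional} if the Malcev Lie algebra of $\pi_1X$ is infinite dimensional while all its solvable quotients are finite dimensional. A \emph{formal character} of $X$ is a non-zero linear map $\ell:H_1(X;\Q)\to tE[[t]]$, with $E$ a number field. It defines a local system $D_\ell$ with fibre $E[[t]]$ and monodromy $\exp\ell$.

\begin{theoremintro}[Theorem \ref{thm:main}]
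Let $X$ be a connected simplicial set of finite type which is not exceptional. The following are equivalent.
\begin{enumerate}
\item The unit $\eta_X:X\to\RL(X)$ is a rational equivalence.
\item The rational homology of $\RL(X)$ has countable dimension.
\item The space $\RL(X)$ is nilpotent.
\item The module $H^*(X;D_\ell)$ is $t$-torsion for every formal character $\ell$.
\end{enumerate}
\end{theoremintro}

This applies whenever $\pi_1X$ is virtually solvable, has positive deficiency, or is the fundamental group of a compact orientable $3$-manifold (Corollary \ref{cor:classes}). For a finite complex, condition (4) says that the trivial character is an isolated point of the characteristic varieties, and it implies (1) with no assumption on $\pi_1X$ (Proposition \ref{prop:finite}).

The main step is an obstruction which also needs no assumption on $\pi_1X$. It implies the badness of the wedges above when they are of finite type.

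\begin{theoremintro}[Theorem \ref{thm:spherical}]
Let $X$ be connected of finite type. Suppose that a class in $H^n(X;D_\ell)$ is non-zero on $\pi_n\RL(X)$, or on the commutator subgroup of $\pi_1\RL(X)$ if $n=1$. Then $\RL(X)$ has uncountable rational homology in some degree.
\end{theoremintro}

Without the finite type hypothesis, statement $(*)$ is false for the $\Q$-completion, even for abelian fundamental groups. We know of no earlier example of a good space with non-nilpotent $\Q$-completion.

\begin{theoremintro}[Theorem \ref{thm:example}]
There are non-nilpotent connected spaces $Y$, with abelian fundamental group, for which $Y\to\Q_\infty Y$ is a weak equivalence.
\end{theoremintro}

Thus the adjunctions of \cite{FFM24,CF26} restrict to equivalences on a class strictly larger than that of nilpotent rational spaces. We do not settle $(*)$ for exceptional spaces.

\medskip

\textbf{Framework.} We construct no cycles. Instead, we use that the completion is the classifying space of a simplicial Polish group. If its homology were countable, acyclic models would give a Baire measurable chain homotopy, and we show that such a homotopy is incompatible with a $k$-fold cup product of discontinuous twisted cocycles. For $k=2$, these cocycles are a cohomological form of the power series detector of \cite{IM19,Gol26}, and Baire category already plays a role in \cite{IM19}. The need for larger $k$ is analogous to the tameness of Bieri and Strebel \cite{BS80}.

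\subsection*{Conventions}
Homology is rational unless coefficients are indicated. A space is of \emph{finite type} if all its homology groups are finite dimensional. In pronilpotent groups, Lie algebras and modules, all subobjects, such as $\g'=[\g,\g]$, $\g''$ or $\g M$, are understood to be closed. A property holds \emph{generically} if it holds on a comeagre set.

\section{Completions and formal characters}

In this section, we relate the twisted cohomology of a space to the homotopy groups of its completion. We fix a pointed connected simplicial set $X$ of finite type. We write $H=H_1(X)$, $F=\Q_\infty X$, $\pi=\pi_1F$, and $\g$ for the Malcev Lie algebra of $\pi_1X$.

\subsection{The completion tower}

\begin{theorem}[{\cite[Chapter 3, Section 3]{RiL22}, \cite[Corollary 3.12]{RiL24}}]
The unit $\eta_X:X\to\RL(X)$ is weakly equivalent to the completion map $X\to F$.
\end{theorem}

This is all we use about $\mathcal{L}$ and $\mathcal{R}$. Rational equivalences induce weak equivalences of completions, and $X$ contains a countable connected subcomplex with the same homology. So we may assume that $X$ is countable and reduced.

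Let $GX$ be the Kan loop group. Let $\G^{(s)}$ be the levelwise Malcev completion of its quotient of nilpotency class $s$. Put $\widehat\G=\lim_s\G^{(s)}$ and $F_s=\Wb\G^{(s)}$. Each $\G^{(s)}_q$ is countable, so each $\widehat\G_q$ is a Polish group. We use the following facts from \cite[Chapters III and IV]{BK72}.
\begin{enumerate}
\item[(BK1)] We have $F\simeq\Wb\widehat\G=\lim_sF_s$. Each $F_s$ is a nilpotent rational space, with finite dimensional homotopy groups since $X$ is of finite type. Hence $\pi_nF=\lim_s\pi_nF_s$ and $\pi=\exp\g$.
\item[(BK2)] The map $H_*(X)\to\{H_*(F_s)\}$ is a pro-isomorphism.
\item[(BK3)] A map of towers of connected spaces which is a pro-isomorphism on homotopy groups is a pro-isomorphism on homology.
\end{enumerate}
By (BK2) and the five lemma, $H^*(X;N)=\colim_sH^*(F_s;N)$ for every finite dimensional unipotent $H$-module $N$.

\subsection{Formal characters}

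\begin{Definition}[Formal character]
Let $E$ be a number field and $D=E[[t]]$. A \emph{formal character} is a non-zero $\Q$-linear map $\ell:H\to tD$. We denote by $D_\ell$ the module $D$ on which $h\in H$ acts by $\exp\ell(h)$.
\end{Definition}

The spaces $H^q(X;D_\ell/t^j)$ are finite dimensional, so their limit over $j$ is $H^q(X;D_\ell)$.

\begin{lemma}\label{lem:torsion}
Let $B$ be a nilpotent rational space of finite type with $H_1(B)=H$. For every $q$ and $\ell$, there is an integer $a$ such that $t^a$ annihilates $H^q(B;D_\ell/t^j)$ for all $j$.
\end{lemma}

\begin{proof}
Let $B'$ be the cover of $B$ with deck group $H$. As $B$ is nilpotent, each $H_i(B')$ is a finite dimensional unipotent $H$-module. Choose $h$ with $\ell(h)\neq0$. The spectral sequence $\mathrm{Ext}^p_{\Q[H]}(H_i(B'),N)\Rightarrow H^{p+i}(B;N)$ shows that a power of $h-1$, independent of $N$, annihilates $H^q(B;N)$. On $D_\ell$, the element $h-1$ acts as a unit times a power of $t$.
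\end{proof}

Put $M_1=\pi'/\pi''\cong\g'/\g''$ and $B_1=K(H,1)$. For $n\geq2$, put $M_n=\pi_nF$ and let $B_n$ be the $(n-1)$-st Postnikov section of $F$. Each $M_n$ is a limit of finite dimensional nilpotent $\g$-modules. Modulo $t^j$, a class $x\in H^n(X;D_\ell)$ comes from some $F_s$. We restrict it to $\pi_nF_s$, or to $(\pi_1F_s)'$ if $n=1$. In the limit, this gives a continuous $\pi$-equivariant map
\[
r(x):M_n\longrightarrow D_\ell~.
\]

\begin{lemma}\label{lem:exact}
Suppose that $\pi_iF$ is finite dimensional for $0<i<n$. Then $M_n/\g M_n$ is finite dimensional. For every continuous equivariant map $\varphi:M_n\to D_\ell$, there are $a$ and $x$ such that $r(x)=t^a\varphi$. If $n=1$, the kernel of $r$ is $t$-torsion.
\end{lemma}

\begin{proof}
A tower of finite dimensional spaces with finite dimensional limit is pro-isomorphic to its limit. So $B_n$ is nilpotent, rational and of finite type. For $n\geq2$, it is pro-equivalent to the tower of the $(n-1)$-st Postnikov sections of the $F_s$.

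Take the colimit over $s$ of the Serre exact sequences of these sections. For $n=1$, use instead the five-term sequences of $\pi_1F_s\to H$. For every finite dimensional unipotent $H$-module $N$, we obtain an exact sequence
\[
H^n(B_n;N)\longrightarrow H^n(X;N)\longrightarrow\Hom^{\mathrm{cont}}_\pi(M_n,N)\longrightarrow H^{n+1}(B_n;N)~.
\]
The case $N=\Q$ gives the first assertion. Now take $N=D_\ell/t^j$ and pass to the limit. This preserves exactness, as all terms are finite dimensional. The outer terms are annihilated by a power of $t$ by Lemma \ref{lem:torsion}, which gives the other assertions.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
The space $F$ is nilpotent if and only if all its homotopy groups are finite dimensional. In this case $X\to F$ is a rational equivalence, and $H^*(X;D_\ell)$ is $t$-torsion for all $\ell$.
\end{lemma}

\begin{proof}
Suppose that $F$ is nilpotent. Then $\g$ is nilpotent and finitely generated, hence finite dimensional. By induction on $n\geq2$, the nilpotent module $M_n$ has finite dimensional coinvariants by Lemma \ref{lem:exact}, so it is finite dimensional.

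Conversely, if all $\pi_nF$ are finite dimensional, then $F\to\{F_s\}$ is a pro-isomorphism on homotopy groups. So $F$ is nilpotent, and $H_*(X)\cong H_*(F)$ by (BK2) and (BK3). The last assertion follows from Lemma \ref{lem:torsion} with $B=F$.
\end{proof}

Let $K(D,n-1)$ be the simplicial abelian group whose $q$-simplices are the normalized $(n-1)$-cocycles on $\Delta^q$ with values in $D$. We give it the $t$-adic topology.

\begin{lemma}\label{lem:hom}
Let $x\in H^n(X;D_\ell)$ and $A=\exp\ell(H)\subset D^\times$. There is a continuous simplicial homomorphism $\widehat\G\to K(D,n-1)\rtimes A$ which induces $r(x)$ on $M_n$.
\end{lemma}

\begin{proof}
The class $x$ is represented by a map $X\to\Wb(K(D,n-1)\rtimes A)$ over $\Wb A$. Its adjoint is a homomorphism $GX\to K(D,n-1)\rtimes A$. The group $K(D/t^j,n-1)\rtimes A$ is levelwise uniquely divisible and nilpotent of class at most $j$. So the reduction modulo $t^j$ factors uniquely through $\G^{(j)}$. The resulting map out of $F_j$ represents $x$ modulo $t^j$. We take the limit over $j$.
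\end{proof}

\subsection{Conjugates with trivial product}

\begin{lemma}\label{lem:embeddings}
Let $L\subset tD$ be a finite dimensional $\Q$-subspace. There are an integer $k\geq2$, a field $\mathbf{C}$ and field embeddings $\iota_1,\dots,\iota_k:E((t))\to\mathbf{C}$ such that
\[
\iota_1(\exp h)\cdots\iota_k(\exp h)=1\qquad\text{for all }h\in L~.
\]
\end{lemma}

\begin{proof}
The group algebra $R=E[L]$ is integral over a Laurent polynomial ring, so it has finite Krull dimension. Consider the ring homomorphisms
\[
\phi_j:R\longrightarrow E[[s_1,\dots,s_j]]~,\qquad h\longmapsto\exp\big(h(s_1)+\dots+h(s_j)\big)~.
\]
Their kernels form a decreasing sequence of prime ideals, so $\ker\phi_j=\ker\phi_{2j}=:\mathfrak q$ for some $j\geq1$.

The map $\phi_{2j}$ is the composite of the coproduct $h\mapsto h\otimes h$, of $\phi_j\otimes\phi_j$, and of an injection. Hence $\mathfrak q$ is a coideal. The elements of $L$ have distinct images in the coalgebra $R/\mathfrak q$, and distinct group-like elements are linearly independent. Therefore $\mathfrak q=0$.

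Let $\mathbf C$ be an algebraic closure of $\Frac E[[s_1,\dots,s_j]]$. The automorphism $h\mapsto-h$ of $R\subset\mathbf C$ extends to an automorphism $\alpha$ of $\mathbf C$. For $1\leq i\leq j$, let $\iota_i$ be given by $t\mapsto s_i$, and put $\iota_{j+i}=\alpha\iota_i$. The product of these $k=2j$ conjugates of $\exp h$ is $\phi_j(h)\phi_j(-h)=1$.
\end{proof}

\section{The homology of simplicial Polish groups}

In this section, we prove that certain simplicial Polish groups have uncountable homology. Homology always means that of the underlying discrete simplicial group. We use five standard results from \cite{Kec95}.
\begin{itemize}
\item A Baire measurable map between Polish spaces is continuous on a dense $G_\delta$ (8.38).
\item A subset of a product with the Baire property is meagre if and only if generically its sections are meagre (Kuratowski--Ulam, 8.41).
\item A non-meagre subgroup with the Baire property is open (Pettis, 9.9).
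\item A Borel relation has a selector which is measurable for the $\sigma$-algebra generated by the analytic sets (Jankov--von Neumann, 18.1).
\item Analytic sets have the Baire property (21.6), so such a selector is Baire measurable.
\end{itemize}

\subsection{Functionals adapted to a generic simplex}
Let $K$ be a countable field. Let $V$ be a $K$-vector space with a standard Borel structure for which addition and all homotheties are Borel. Let $\Gamma$ be a Polish group. We write simplices of $B\Gamma$ as $\sigma=[g_1|\cdots|g_k]$, and we denote by $e_1,\dots,e_m$ the standard basis of $K^m$.

\begin{lemma}\label{lem:local}
Let $\theta_1,\dots,\theta_m:\Gamma\to V$ be Borel homomorphisms. Suppose that $\theta_c=\sum_\nu c_\nu\theta_\nu$ has uncountable image for every non-zero $c\in K^m$. Let $k\geq2$. For $\tau\in\Gamma^{k-1}$, let $\Omega(\tau)$ be the span of the values at $\tau$ of a fixed countable family of Baire measurable maps $\Gamma^{k-1}\to V$.

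Then there are a simplex $\sigma=[g_1|\cdots|g_k]$ and linear maps $\lambda_1,\dots,\lambda_k:V\to K^m$ such that:
\begin{enumerate}
\item[(a)] $\lambda_i(\theta_\nu(g_j))=\delta_{ij}\,e_\nu$ for all $i,j,\nu$;
\item[(b)] $\lambda_i=\lambda_{i+1}$ on $\Omega(\partial_i\sigma)$ for $0\leq i\leq k$, where $\lambda_0=\lambda_{k+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\neq0$, the kernel of $\theta_c$ has uncountable index. It is therefore not open, and so it is meagre. Hence the preimage under $\theta_c$ of any countable set is meagre.

For $x=(x_0,\dots,x_k)\in\Gamma^{k+1}$, put $\sigma(x)=[x_0^{-1}x_1|\cdots|x_{k-1}^{-1}x_k]$. Define
\begin{align*}
N(x)&=\mathrm{span}\{\theta_\nu(x_j)-\theta_\nu(x_l)\}~,\\
U_i(x)&=\Omega(\partial_i\sigma(x))+\mathrm{span}\{\theta_\nu(x_j)-\theta_\nu(x_l)\mid j,l\neq i\}~.
\end{align*}
The map $x\mapsto\partial_i\sigma(x)$ is continuous and open. As $K$ is countable, $U_i(x)$ is the set of values at $x$ of a countable family $\mathcal U_i$ of Baire measurable maps. These maps do not depend on $x_i$, and they are invariant under the diagonal left action of $\Gamma$.

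\medskip

\emph{Step 1. There is a countable subspace $V_1\subset V$ such that, generically,}
\begin{equation}\label{eq:inter}
\bigcap_{i=0}^k\big(U_i(x)+N(x)\big)\subset V_1+N(x)~.
\end{equation}
Fix $u_i\in\mathcal U_i$ and $c_{ij}\in K^m$ with $\sum_jc_{ij}=0$, for $0\leq i,j\leq k$. There are countably many such data. Put
\[
w_i(x)=u_i(x)+\sum_j\theta_{c_{ij}}(x_j)~,\qquad\mathcal E=\{x\mid w_0(x)=\dots=w_k(x)\}~.
\]
Every element of the intersection in \eqref{eq:inter} is $w_0(x)$ for some datum with $x\in\mathcal E$. The map $w_0$ is left invariant. The set $\mathcal E$ has the Baire property, so up to a meagre set it is a countable union of non-empty open boxes $O=O_0\times\dots\times O_k$ in which it is comeagre. Fix such a box, and put
\[
w'(x)=w_0(x)-\sum_i\theta_{c_{ii}}(x_i)~.
\]
If two points of $\mathcal E$ differ only in the coordinate $i$, then $w'$ takes the same value at both, because $w_i(x)-\theta_{c_{ii}}(x_i)$ does not depend on $x_i$.

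For generic $(x,y)\in O\times O$, the points $x$, $y$ and all the intermediate points $(y_0,\dots,y_{i-1},x_i,\dots,x_k)$ lie in $\mathcal E$. Hence $w'(x)=w'(y)$. By Kuratowski--Ulam, $w'$ is equal to a constant $v_O$ on a comeagre subset $O'\subset O$.

For $\gamma$ close to $1$, the open set $O\cap\gamma^{-1}O$ is non-empty, so some $x$ satisfies $x\in O'$ and $\gamma x\in O'$. With $c=\sum_ic_{ii}$, we get $\theta_c(\gamma)=w'(x)-w'(\gamma x)=0$. Thus $\theta_c$ has open kernel, which forces $c=0$. It follows that $w_0(x)\in v_O+N(x)$ for $x\in O'$. We let $V_1$ be the span of the $v_O$ over all data and all boxes.

\medskip

\emph{Step 2. Generically, for all $i\neq l$, the $m$ vectors $\theta_\nu(x_i)-\theta_\nu(x_l)$ are linearly independent modulo $U_i(x)+V_1$.}

Indeed, the set where this fails is a countable union of sets of the form
\[
\{x\mid\theta_c(x_i)=\theta_c(x_l)+u(x)+v\}~,\qquad c\neq0,\ u\in\mathcal U_i,\ v\in V_1~.
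\]
Each has the Baire property and has meagre sections in the variable $x_i$. So each is meagre.

\medskip

\emph{Step 3.} Fix a point $x$ satisfying Steps 1 and 2, and drop it from the notation. By Step 2, there are linear maps $\mu_i^0:V\to K^m$ which vanish on $U_i+V_1$ and satisfy
\begin{equation}\label{eq:mu}
\mu_i^0\big(\theta_\nu(x_j)-\theta_\nu(x_l)\big)=(\delta_{ij}-\delta_{il})\,e_\nu~.
\end{equation}
Their sum $\varepsilon$ vanishes on $V_1+N$. By \eqref{eq:inter}, it vanishes on the kernel of $V\to\bigoplus_iV/(U_i+N)$. Hence $\varepsilon=\sum_i\varepsilon_i$, where $\varepsilon_i$ vanishes on $U_i+N$.

The maps $\mu_i=\mu_i^0-\varepsilon_i$ vanish on $U_i$, satisfy \eqref{eq:mu}, and have sum zero. Put $\sigma=\sigma(x)$ and $\lambda_i=\mu_i+\dots+\mu_k$. Since $\theta_\nu(g_j)=\theta_\nu(x_j)-\theta_\nu(x_{j-1})$, equation \eqref{eq:mu} gives (a). Since $\lambda_i-\lambda_{i+1}=\mu_i$ for $0\leq i\leq k$, we get (b).
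\end{proof}

\subsection{Uncountable homology}

\begin{theorem}\label{thm:polish}
Let $L\subset tD$ be a finite dimensional $\Q$-subspace, let $A=\exp L$, and let $k$ be as in Lemma \ref{lem:embeddings}. Let $\G$ be a simplicial Polish group with a continuous simplicial homomorphism
\[
(\xi,\chi):\G\longrightarrow K(D,n-1)\rtimes A~.
\]
If $n\geq2$, assume that the induced map $\pi_{n-1}\G\to D$ has uncountable image. If $n=1$, assume that $\xi$ has uncountable image on the kernel of $\chi:\G_0\to A$. Then $H_j(\Wb\G)$ is uncountable for some $j\leq kn$.
\end{theorem}

\begin{proof}
Put $V=E((t))$ and $d=k(n-1)$. Let $K=E(A)\subset V$, which is a countable field. The homology of $\Wb\G$ is that of the total complex $C$ of $C_{p,q}=\Q[\G_q^{\,p}]$. Its differential is $\partial=\partial'+(-1)^p\partial''$, where $\partial'$ is the bar differential and $\partial''$ is the simplicial one. We call the elements of the sets $\G_q^{\,p}$ \emph{cells}.

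Suppose that $H_j(C)$ is countable for all $j\leq kn$. Start with the cells of countably many cycles spanning these groups. Repeatedly add all faces, and the cells of a filling for each cycle already obtained which bounds in $C$. This gives a countable set of cells $S$, spanning a subcomplex $C^0$, such that
\begin{equation}\label{eq:acyclic}
H_j(C/C^0)=0\qquad\text{for }j\leq kn~.
\end{equation}

\emph{Step 1. A chain map from the bar complex of a Polish group.}
Suppose first that $n\geq2$. Let $Z=(\Delta^{n-1}/\partial\Delta^{n-1})^k$, and let $u_1,\dots,u_k$ be the pullbacks of the fundamental cocycles of the factors. Let $\Gamma$ be the Polish group of pointed simplicial maps $Z\to\G$. Since $Z$ is connected, $\chi\circ g$ is trivial for $g\in\Gamma$. So $\xi\circ g$ is a normalized $(n-1)$-cocycle on $Z$, and it is additive in $g$. There is no non-zero normalized coboundary in this degree, hence
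\[
\xi\circ g=\sum_{\nu=1}^k\theta_\nu(g)\,u_\nu
\]
for continuous homomorphisms $\theta_\nu:\Gamma\to V$. Composing the projections of $Z$ with maps $\Delta^{n-1}/\partial\Delta^{n-1}\to\G$ shows that every non-trivial $K$-linear combination of the $\theta_\nu$ has uncountable image. We put $m=k$ and $\nu(j)=j$.

If $n=1$, let $Z$ be a point, $\Gamma=\ker(\chi:\G_0\to A)$, $m=1$, $\theta_1=\xi$, $u_1=1$ and $\nu(j)=1$.

In both cases, choose a $d$-cycle $z=\sum_\alpha m_\alpha z_\alpha$ on $Z$ with $\langle u_{\nu(1)}\cup\dots\cup u_{\nu(k)},z\rangle=1$. Define
\[
f[g_1|\cdots|g_p]=\sum_\alpha m_\alpha\big(g_1(z_\alpha),\dots,g_p(z_\alpha)\big)\in C_{p,d}~.
\]
We have $\partial''f=0$, and therefore $\partial f=f\partial$.

\medskip

\emph{Step 2. A measurable homotopy.}
We present chains by finite lists of pairs consisting of a rational number and a cell. These lists form a Polish space. The relation $\partial b\equiv b'\pmod{C^0}$ is Borel, since it depends only on the coefficients, on the coincidences between cells, and on which cells lie in $S$.

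We construct Baire measurable maps $h_p:\Gamma^p\to C_{p+d+1}$ for $0\leq p\leq k-1$, extended linearly to bar chains, such that
\[
\partial h_p(\tau)\equiv f(\tau)-h_{p-1}(\partial\tau)\pmod{C^0}~,
\]
with $h_{-1}=0$. By induction, the right-hand side is a cycle modulo $C^0$, so a solution exists for every $\tau$ by \eqref{eq:acyclic}. The face maps of $B\Gamma$ are continuous and open, so the right-hand side is Baire measurable in $\tau$. It is thus continuous on a dense $G_\delta$. On this set we choose $h_p$ by the Jankov--von Neumann theorem, and elsewhere we choose it arbitrarily.

Applying \eqref{eq:acyclic} once more, in degree $k+d=kn$, we obtain
\begin{equation}\label{eq:boundary}
f(\sigma)-h_{k-1}(\partial\sigma)\in\partial C+C^0\qquad\text{for all }\sigma\in\Gamma^k~.
\end{equation}

\emph{Step 3. Discontinuous cocycles.}
Let $\beta=(\beta_1,\dots,\beta_k)$ be a tuple of $K$-linear maps $V\to K$. For a cell $a=(a_1,\dots,a_k)\in\G_q^{\,k}$, consider the $\mathbf C$-valued $(n-1)$-cocycles
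\[
y_j(a)=\iota_j\big(\chi(a_1\cdots a_{j-1})\,\beta_j\xi(a_j)\big)
\]
on $\Delta^q$. For $q=d$, put
\[
c_\beta(a)=\big\langle y_1(a)\cup\dots\cup y_k(a),\Delta^d\big\rangle~,
\]
and let $c_\beta$ vanish in all other bidegrees. We claim that $c_\beta\partial=0$.

For $q=d+1$, the value $c_\beta(\partial''a)$ is that of the cocycle $y_1(a)\cup\dots\cup y_k(a)$ on $\partial\Delta^{d+1}$, which is zero. Next, $\xi(ab)=\xi(a)+\chi(a)\xi(b)$ and $\chi$ takes values in $K$. So $\iota_j\beta_j\xi$ is a $1$-cocycle of the group $\G_d$, twisted by the character $\iota_j\chi$. The cochain $c_\beta$ is the cup product of these $k$ group cocycles, and the product of the characters $\iota_j\chi$ is trivial by Lemma \ref{lem:embeddings}. Hence $c_\beta\partial'=0$.

Call \emph{coordinates} of a cell $a$ the values of the cocycles $\xi(a_j)$. The number $c_\beta(a)$ depends only on the restrictions of the $\beta_j$ to these finitely many vectors. It is zero if one of these restrictions is zero.

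\medskip

\emph{Step 4. The contradiction.}
For $\tau\in\Gamma^{k-1}$, let $\Omega(\tau)$ be spanned by the coordinates of the cells of $h_{k-1}(\tau)$ and of the cells of $S$. Lemma \ref{lem:local} provides $\sigma=[g_1|\cdots|g_k]$ and maps $\lambda_i$, with components $\lambda_{i,\nu}:V\to K$. Define the cocycle
\[
c=\sum_{\varsigma\in\mathbb S_k}\mathrm{sgn}(\varsigma)\,c_{(\lambda_{\varsigma(1),\nu(1)},\dots,\lambda_{\varsigma(k),\nu(k)})}~.
\]
Consider a cell whose coordinates lie in $\Omega(\partial_i\sigma)$, and use property (b). If $i=0$ or $i=k$, every term of $c$ vanishes on this cell. If $0<i<k$, the terms indexed by $\varsigma$ and by $(i\ \ i+1)\circ\varsigma$ cancel. So $c$ vanishes on $C^0$ and on each $h_{k-1}(\partial_i\sigma)$. By \eqref{eq:boundary}, we get $c(f(\sigma))=0$.

On the other hand, property (a) gives $\lambda_{i,\nu(j)}(\xi\circ g_j)=\delta_{ij}\,u_{\nu(j)}$. So only $\varsigma=\mathrm{id}$ contributes to $c(f(\sigma))$, and
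\[
c(f(\sigma))=\langle u_{\nu(1)}\cup\dots\cup u_{\nu(k)},z\rangle=1~.
\]
This is a contradiction.
\end{proof}

\section{Rational models of finite type}

In this section, we apply Theorem \ref{thm:polish} to completions. We keep the notation of Section 1, so that $F\simeq\RL(X)$.

\subsection{Spherical classes}

\begin{theorem}\label{thm:spherical}
Let $X$ be connected of finite type. If $r(x)\neq0$ for some formal character $\ell$ and some $x\in H^n(X;D_\ell)$, then $H_j(\RL(X))$ is uncountable for some $j$.
\end{theorem}

\begin{proof}
The space $M_n$ is linearly compact, so the image of $r(x)$ is a closed subspace of $D$. It is stable under multiplication by $y=\exp\ell(h)-1$, where $h$ is chosen with $\ell(h)\neq0$. So it contains $\Q[[y]]v$ for some $v\neq0$, and it is uncountable. Apply Theorem \ref{thm:polish} to the homomorphism of Lemma \ref{lem:hom}.
\end{proof}

\subsection{From infinite homotopy groups to formal characters}

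\begin{lemma}\label{lem:commutator}
Let $\bb$ be a finite dimensional nilpotent Lie algebra, and let $M$ be a limit of finite dimensional nilpotent $\bb$-modules. If $M/\bb'M$ is finite dimensional, then so is $M$.
\end{lemma}

\begin{proof}
We use induction on $\dim\bb'$, the case $\bb'=0$ being trivial. Choose a non-zero central element $z\in\bb'$. By induction, $M/zM$ is finite dimensional. By Nakayama's lemma, $M$ is finitely generated over $\Q[[z]]$, and $\bb$ acts $\Q[[z]]$-linearly on it. On $M\otimes_{\Q[[z]]}\Q((z))$, the scalar $z$ is a sum of commutators, so its trace is zero. Hence this space is zero, and $M$ is a finitely generated torsion module.
\end{proof}

\begin{Definition}[Exceptional space]
The space $X$ is \emph{exceptional} if $\g$ is infinite dimensional and all its solvable quotients are finite dimensional.
\end{Definition}

\begin{lemma}\label{lem:dichotomy}
If $X$ is not exceptional, then $\g$ is finite dimensional or $\g/\g''$ is infinite dimensional.
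\end{lemma}

\begin{proof}
Suppose that $\g/\g''$ is finite dimensional. We show by induction on $j\geq2$ that $\bb=\g/\g^{(j)}$ is finite dimensional, where $\g^{(j)}$ denotes the derived series. The Lie algebra $\g'$ is topologically finitely generated. Its quotient $\bb'$ is finite dimensional, hence finitely presented. So $\g^{(j)}$ is finitely generated as a closed ideal of $\g'$. Thus $M=\g^{(j)}/\g^{(j+1)}$ has finite dimensional $\bb'$-coinvariants, and it is finite dimensional by Lemma \ref{lem:commutator}.

All solvable quotients of $\g$ are therefore finite dimensional. As $X$ is not exceptional, so is $\g$.
\end{proof}

Let $\widehat R$ be the completed symmetric algebra of $H$. If $P\subset\widehat R$ is a prime ideal with $\dim\widehat R/P=1$, the normalization of $\widehat R/P$ is isomorphic to $E[[t]]$ for a number field $E$. The composite $H\to\widehat R/P\subset E[[t]]$ is a formal character, which we denote by $\ell_P$.

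\begin{Proposition}\label{prop:class}
Suppose that $X$ is not exceptional and that $F$ is not nilpotent. Then there are a formal character $\ell$ and a class $x\in H^n(X;D_\ell)$ with $r(x)\neq0$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:nilpotent}, there is a least $n$ such that $\pi_nF$ is infinite dimensional. The module $\overline M=M_n/\g'M_n$ is infinite dimensional. For $n=1$ this is Lemma \ref{lem:dichotomy}, and for $n\geq2$ it is Lemma \ref{lem:commutator} with $\bb=\g$.

By Lemma \ref{lem:exact} and Nakayama's lemma, $\overline M$ is finitely generated over $\widehat R$. So its support contains a prime $P$ with $\dim\widehat R/P=1$, and there is a non-zero $\widehat R$-linear map $\overline M\to\widehat R/P$. It gives a non-zero continuous equivariant map $\varphi:M_n\to D_{\ell_P}$. By Lemma \ref{lem:exact}, some $t^a\varphi$ is of the form $r(x)$.
\end{proof}

\begin{theorem}\label{thm:main}
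Let $X$ be connected of finite type and not exceptional. The following are equivalent.
\begin{enumerate}
\item The unit $\eta_X:X\to\RL(X)$ is a rational equivalence.
\item The homology of $\RL(X)$ has countable dimension.
\item The space $\RL(X)$ is nilpotent.
\item The module $H^*(X;D_\ell)$ is $t$-torsion for every formal character $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:nilpotent}, (3) implies (1) and (4). Clearly (1) implies (2). If (3) fails, Proposition \ref{prop:class} gives a class $x$ with $r(x)\neq0$. This class is not torsion because $D$ is torsion-free, so (4) fails. By Theorem \ref{thm:spherical}, (2) fails as well.
\end{proof}

\begin{Remark}
Condition (3) holds if and only if there is a rational equivalence from $X$ to a nilpotent space of finite type. Among non-exceptional spaces of finite type, the hypothesis of Roca i Lucio's theorem is therefore necessary up to rational equivalence.
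\end{Remark}

\subsection{Finite complexes}
Let $X$ be a finite complex. Its \emph{characteristic variety} is the set of characters of $\pi_1X$ for which the twisted homology of $X$ is non-zero. It is the support of the homology of the maximal abelian cover, as in the work of Dwyer and Fried \cite{DF87}. The completed local ring of the character torus at $1$ is $\widehat R$. So $1$ is an isolated point of the characteristic variety if and only if $H_*(X;\widehat R)$ is finite dimensional.

\begin{Proposition}\label{prop:finite}
Let $X$ be any finite connected complex. Condition \textup{(4)} holds if and only if $1$ is an isolated point of the characteristic variety. In this case $\dim\g\leq\dim X$, the space $\RL(X)$ is nilpotent, and $\eta_X$ is a rational equivalence.
\end{Proposition}

\begin{proof}
The complex $C_*(X;\widehat R)$ is finite and free. If its homology is finite dimensional, it is acyclic away from the maximal ideal, and (4) holds. Otherwise, the support of its homology contains a prime $P$ with $\dim\widehat R/P=1$. Then $H_*(X;\Frac(\widehat R/P))\neq0$, and by duality (4) fails for $\pm\ell_P$.

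Assume (4). Let $\bb$ be a finite dimensional quotient of $\g$ with $\bb/\bb'=H$. Let $\widehat U\bb$ be its completed enveloping algebra, and put $\mathcal H_q=H_q(X;\widehat U\bb)$. These modules are limits of finite dimensional nilpotent $\bb$-modules. For an ideal $\mathfrak a\subset\bb$, the Poincaré--Birkhoff--Witt theorem shows that $H_*(\mathfrak a;\widehat U\bb)$ is $\widehat U(\bb/\mathfrak a)$, in degree zero. This gives a spectral sequence
\[
H_p(\mathfrak a;\mathcal H_q)\Longrightarrow H_{p+q}\big(X;\widehat U(\bb/\mathfrak a)\big)~.
\]
First take $\mathfrak a=\bb'$, so that the abutment is finite dimensional. If the $\mathcal H_i$ are finite dimensional for $i<q$, then so is $H_0(\bb';\mathcal H_q)$, and so is $\mathcal H_q$ by Lemma \ref{lem:commutator}. Hence all $\mathcal H_q$ are finite dimensional.

Now take $\mathfrak a=\bb$, and let $e$ be maximal with $\mathcal H_e\neq0$. We get $H_{e+\dim\bb}(X)\cong\mathcal H_e^{\bb}\neq0$, so $\dim\bb\leq\dim X$. Therefore $\dim\g\leq\dim X$. In particular $X$ is not exceptional, and Theorem \ref{thm:main} applies.
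\end{proof}

\begin{Corollary}\label{cor:classes}
Conditions \textup{(1)--(4)} are equivalent for every connected space $X$ of finite type whose fundamental group is of one of the following kinds:
\begin{enumerate}
\item[(i)] virtually solvable;
\item[(ii)] finitely presented of deficiency at least one;
\item[(iii)] the fundamental group of a compact orientable $3$-manifold.
\end{enumerate}
\end{Corollary}

\begin{proof}
We show that $X$ is not exceptional, which depends only on $\pi_1X$. In case (i), a subgroup of finite index generates each nilpotent Malcev quotient rationally, so $\g$ is solvable.

In the other cases, replace $X$ by a presentation complex, or by the manifold with its boundary spheres filled in. Its Euler characteristic is then at most $0$. We may assume that $M_1=\g'/\g''$ is finite dimensional. Then there is no non-zero equivariant map $M_1\to D_\ell$, so $H^1(X;D_\ell)$ is torsion by Lemma \ref{lem:exact}. The groups $H^0$ and $H^3$ with coefficients in $D_\ell[t^{-1}]$ vanish, by Poincaré duality in the closed case. The Euler characteristic is thus the rank of $H^2(X;D_\ell)$, which must be zero. So (4) holds, and $\g$ is finite dimensional by Proposition \ref{prop:finite}.
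\end{proof}

\begin{Example}
A non-exceptional finite complex with $H_1\neq0$ and non-zero Euler characteristic is $\Q$-bad, since (4) fails for every $\ell$. An example is the closed manifold $T^4\#\mathbb{CP}^2$, whose fundamental group is abelian.
\end{Example}

\section{Beyond finite type}

In this section, we show that nilpotence is not necessary once $H_1$ is allowed to be infinite dimensional. The point is that Lemma \ref{lem:embeddings} fails for infinite dimensional $L$. A similar use of power sums to control tensor powers appears in the work of Feigin and Fuchs \cite{FF80}.

Let $D=\Q[[t]]$ and $A=\bigoplus_{i\geq1}\Q a_i$, where $qa_i$ acts on $D$ by multiplication by $(1+t^i)^q$. For $n\geq1$, put
\[
Y=\Wb\big(K(D,n-1)\rtimes A\big)~,\qquad Y_s=\Wb\big(K(D/t^s,n-1)\rtimes A\big)~.
\]
Let $t_j$ denote the copy of $t$ in the $j$-th factor of the commutative ring $D^{\otimes k}$.

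\begin{lemma}\label{lem:powersums}
For every $k\geq1$, there is an integer $N$ such that $t_1^N,\dots,t_k^N$ annihilate $H_*(A;W)$ for every $D^{\otimes k}$-module $W$, on which $A$ acts diagonally.
\end{lemma}

\begin{proof}
The element $a_i-1$ acts as zero on $H_*(A;W)$. It acts on $W$ by the polynomial
\[
P_i=\prod_{j=1}^k(1+t_j^i)-1=\sum_{\emptyset\neq J\subset\{1,\dots,k\}}\Big(\prod_{j\in J}t_j\Big)^i~.
\]
At a common zero of the $P_i$, all power sums of the numbers $\prod_{j\in J}t_j$ vanish. In characteristic zero, this forces all these numbers to vanish. So the origin is the only common zero. By the Nullstellensatz, the ideal generated by the $P_i$ contains a power of each $t_j$.
\end{proof}

\begin{theorem}\label{thm:example}
The space $Y$ is not nilpotent, and $Y\to\Q_\infty Y$ is a weak equivalence. For $n\geq2$, its fundamental group is abelian.
\end{theorem}

\begin{proof}
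The element $a_1-1$ acts injectively on $D$, so $Y$ is not nilpotent. For $n\geq2$, we have $\pi_1Y=A$. The $Y_s$ form a tower of fibrations of nilpotent rational spaces, with limit $Y$. By the tower lemma \cite[Chapter III, \S6]{BK72}, it suffices to show that $H_*(Y)\to\{H_*(Y_s)\}$ is a pro-isomorphism.

The homology of $K(D,n)$ consists of the symmetric or exterior powers of $D$, which are natural summands of its tensor powers. By the Serre spectral sequence over $K(A,1)$, it is enough to show that
\[
H_*(A;D^{\otimes k})\longrightarrow\big\{H_*(A;(D/t^s)^{\otimes k})\big\}
\]
is a pro-isomorphism for every $k$. The kernel of $D^{\otimes k}\to(D/t^s)^{\otimes k}$ has a filtration, natural in $s$, with quotients
\[
W_s^j=(D/t^s)^{\otimes(j-1)}\otimes t^sD\otimes D^{\otimes(k-j)}~,\qquad1\leq j\leq k~.
\]
The transition map $W^j_{s+N}\to W^j_s$ is $t_j^N$ times a morphism of $D^{\otimes k}$-modules. By Lemma \ref{lem:powersums}, it induces zero on $H_*(A;-)$. So the homology of the kernels is pro-zero.
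\end{proof}

\textbf{Conclusion.} Statement $(*)$ holds for all non-exceptional spaces of finite type, and it fails in infinite type. It remains open for exceptional spaces, for instance those with Malcev Lie algebra $t\,\mathfrak{sl}_3(\Q[[t]])$. Theorem \ref{thm:spherical} still constrains a counterexample: all its cohomology classes with coefficients in a formal character must vanish on the modules $M_n$.

\end{document}
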